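# Regret determines market share: sharp theorems for competing bandits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two firms run bandit algorithms and compete for users. Mansour, Slivkins and Wu proved that under SoftMax user choice, a monotone algorithm wins if its instantaneous regret dominates its rival's at every late step. Their users see nothing about past performance. We replace this sufficient condition by an asymptotically exact formula for market share in terms of cumulative regret. We then show that a better regret rate wins for arbitrary algorithms and arbitrary user signals, answering their open question on signals. The same holds when users follow sliding-window reputation scores, even under HardMax. Finally, for Bayesian users with log-concave demand, every equilibrium of the game over all bandit algorithms has asymptotically optimal Bayesian regret, including the leading constant.

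## 1. Model and results

### 1.1 Model

A vector $\mu\in[0,1]^K$ of mean rewards is drawn from a prior. Given $\mu$, each arm $a$ yields independent, identically distributed rewards in $[0,1]$ with mean $\mu_a$. Put $\mu^*=\max_a\mu_a$, and call $\Delta_a=\mu^*-\mu_a$ the *gap* of arm $a$.

Algorithms may be randomized and may depend on the prior and the horizon. For an algorithm run in isolation, let $b(j)$ be the expected gap at step $j$, and let $R(n)=\sum_{j\le n}b(j)$ be its Bayesian regret. Let $R^*(n)$ be the infimum of $R(n)$ over all algorithms.

Firms 1 and 2 commit to algorithms. In each round $t=1,\dots,T$, a user chooses firm 1 with probability $p_t$ and firm 2 otherwise. Only the chosen firm takes a step and sees a reward. Firm $i$ maximizes the expectation of its number of users $N_i$. Write
$$D=N_1-N_2,\qquad L=\mathbb E D .$$
Thus firm 1 maximizes $L$ and firm 2 minimizes it. We consider two kinds of users.

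**Bayesian users.** User $t$ knows both algorithms and observes an arbitrary, possibly noisy, signal about $\mu$ and the past. The signal may include the algorithms' internal states, but not coins they have yet to flip. Then $p_t=f(d_t)$, where $d_t$ is her posterior mean reward at firm 1 minus that at firm 2.

Here $f$ is *SoftMax*: it is nondecreasing, takes values in $[\varepsilon,1-\varepsilon]$ for some $\varepsilon>0$, satisfies $f(0)=1/2$, and is differentiable at $0$ with
$$\lambda:=4f'(0)>0 .$$
The *no-signal model* is the case of trivial signals.

**Reputation users.** Rewards are Bernoulli. A firm's score is the average of its last $M$ rewards, and the two initial windows are arbitrary. Then $p_t=f(\text{score}_1-\text{score}_2)$. Here $f$ is nondecreasing, $f(x)+f(-x)=1$, and $f(1/M)>1/2$. We assume at least one of the following:

- (R1) $\mu^*\le1-\zeta$ almost surely, for some $\zeta>0$.
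- (R2) $f$ takes values in $[\varepsilon,1-\varepsilon]$, for some $\varepsilon>0$.

Continuity is not required. In particular, (R1) allows *HardMax*, where the higher score always wins and ties are broken fairly.

In the *unrestricted game*, each firm picks a distribution over all bandit algorithms, and the algorithms drawn are announced. A *$\xi$-equilibrium* is a pair of distributions from which neither firm can move the expectation of $L$ in its favor by more than $\xi$.

### 1.2 Previous results

Mansour, Slivkins and Wu [1, Section 6] proved the following in the no-signal model. Suppose that:

- $f'$ is bounded and at least $c_0>0$ near $0$;
- $b_1$ and $b_2$ are nonincreasing, $b_1\to0$, and $b_2$ is not exponentially small;
- for some $\alpha,\beta\in(0,1/2)$ and all large $n$,
$$b_1((1-\beta)n)<(1-\alpha)\,b_2(n). \tag{1}$$

Then $p_t\ge\frac12+\frac{c_0\alpha}4b_2(t)$ for all large $t$, and hence
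$$L\ge\tfrac12c_0\alpha R_2(T)-O(1). \tag{2}$$
They deduce a unique equilibrium when the firms choose from a finite menu in which one algorithm dominates all others in the sense of (1), and the others have unbounded regret. They call the incorporation of signals about other users' rewards a major open question.

To my knowledge this remains the best result for SoftMax. The journal version [3] states that all its theoretical results are from [1]. Reputation users were introduced in [2] and studied by simulation in [2, 3]. According to [3], that model "does not appear analytically tractable". The equilibrium results of [4] concern a different model, in which each user picks one platform for the whole horizon.

### 1.3 New results

Let $y_{i,j}$ be the expected gap of algorithm $i$ at its step $j$, conditional on $\mu$ and on its own past. Define
$$\bar R_i=\mathbb E\,R_i\big(\mathrm{Bin}(T,\tfrac12)\big),\qquad X_i(\delta)=\sum_{j\le T}\Pr[y_{i,j}>\delta].$$
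Both quantities refer to the algorithm in isolation. For $\gamma\in(0,1/2)$, put
$$n_\gamma=\lfloor(\tfrac12-\gamma)T\rfloor .$$
Constants may depend on $f,K,M,\zeta$ and on displayed parameters such as $\gamma$ and $\eta$. They never depend on $T$, the algorithms or the signals.

**Theorem 1 (exact exchange rate).** *Consider Bayesian users. For every $\eta>0$ there are $\delta,C>0$ such that, for all algorithms and signals,*
$$\big|L-\lambda(\bar R_2-\bar R_1)\big|\le\eta(\bar R_1+\bar R_2)+C\big(X_1(\delta)+X_2(\delta)\big).$$
*In the no-signal model, $X_i(\delta)$ may be replaced by $\#\{j\le T:b_i(j)>\delta\}$. In that model, any two horizon-independent algorithms with $b_1,b_2\to0$ and $R_1+R_2\to\infty$ therefore satisfy*
$$L=4f'(0)\,(\bar R_2-\bar R_1)+o(\bar R_1+\bar R_2). \tag{3}$$

Formula (3) needs neither monotonicity nor any step-by-step comparison. If $\limsup R_1(n)/R_2(n)\le1-\alpha$, it gives $L\ge(\lambda\alpha-o(1))\bar R_2$. For monotone algorithms this hypothesis follows from (1). Concavity of $R_2$ then gives $\bar R_2\ge R_2(T)/2$, so the bound is asymptotically at least four times (2). If $b_2$ is monotone and does not tend to zero, the next theorem gives a linear lead.

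**Theorem 2 (all algorithms, signals and reputation).** *Consider Bayesian or reputation users. For every $\gamma\in(0,1/2)$ there are $c,C>0$ such that any two algorithms satisfy*
$$L\ \ge\ c\,R_2(n_\gamma)-C\,R_1(T)-C,$$
*and likewise for $-L$ with the firms exchanged. In every $\xi$-equilibrium of the unrestricted game,*
$$\mathbb E R_i(n_\gamma)\le C\big(R^*(n_\gamma)+\xi+1\big),\qquad i=1,2 .$$

For example, with reputation users under HardMax, any algorithm of sublinear regret beats any algorithm of linear regret by $\Omega(T)$ users. In the no-signal HardMax model of [1], by contrast, the greedy algorithm wins even when its regret is linear.

Say that *demand is log-concave* if $f$ is log-concave on $[-1,0]$ and $1-f$ is log-concave on $[0,1]$. This covers logit, probit and linear response.

**Theorem 3 (equilibria are Bayes-optimal).** *Consider Bayesian users with log-concave demand. Fix a prior with $R^*(n)\to\infty$, and put $\rho=R^*(\lceil T/2\rceil)$. There are algorithms $A^\circ_T$, depending only on the prior and $T$, such that the following hold for every fixed $\gamma\in(0,1/2)$.*

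*(a) For some $c>0$, the expected lead of $A_T^\circ$ over any algorithm $B$ is at least*
$$c\,\big(R_B(n_\gamma)-\rho\big)^+-o(\rho),$$
*uniformly over $B$ and the signals. In particular, $(A_T^\circ,A_T^\circ)$ is an $o(\rho)$-equilibrium.*

*(b) In every $o(\rho)$-equilibrium of the unrestricted game, both firms satisfy*
$$R^*(n_\gamma)\le\mathbb E R_i(n_\gamma)\le(1+o(1))\rho\le\Big(\frac1{1-2\gamma}+o(1)\Big)R^*(n_\gamma).$$

Letting $\gamma\to0$ slowly shows that equilibrium regret is $(1+o(1))R^*(n)$ at a horizon $n=(\frac12-o(1))T$. When $R^*$ is bounded, Theorem 2 already gives bounded regret at horizon $n_\gamma$ in every exact equilibrium.

## 2. Preliminaries

We construct the market as follows. Draw $\mu$. Given $\mu$, draw independent $T$-step runs of the two algorithms in isolation, with arms $a_{i,j}$. Draw uniform variables $U_1,\dots,U_T$ on $[0,1]$, independent of each other and of all this. User $t$ chooses firm 1 exactly when $U_t\le p_t$, and the next step of the chosen firm's run is revealed.

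Let $p_1(t)=p_t$ and $p_2(t)=1-p_t$. Let $y_i(t)$ denote $y_{i,j}$ for the step $j$ that firm $i$ would take in round $t$. The regret that firm $i$ incurs in the market is
$$G_i:=\mathbb E\sum_{j\le N_i}\Delta_{a_{i,j}}=\mathbb E\sum_tp_i(t)y_i(t)=\mathbb E\sum_{j\le N_i}y_{i,j}.$$
Since gaps lie in $[0,1]$,
$$G_i\le R_i(T),\qquad R_i(n)\le G_i+n\Pr[N_i<n]\quad(n\le T). \tag{4}$$

Any $m$-step algorithm can be extended by replaying, at every later step, the arm of a uniformly random one of its first $m$ steps. The extension satisfies
$$R(n)\le\max(1,n/m)\,R(m). \tag{5}$$
In particular, $R^*(n)/n$ is nonincreasing.

**Notation for Bayesian users.** Let $x_i(t)$ be the conditional expectation of $y_i(t)$ given user $t$'s signal. Then $p_t=f(x_2(t)-x_1(t))$. Since the signal determines $p_t$,
$$G_i=\mathbb E\sum_tp_i(t)x_i(t).$$
Define also
$$Q_i=\mathbb E\sum_tp_i(t)x_i(t)^2 .$$

Let $k(d)=(2f(d)-1)/d$, with $k(0)=\lambda/2$. This function is continuous at $0$. By monotonicity of $f$, it lies between two positive constants on $[-1,1]$. Put
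$$Z_i=\sum_tk\big(x_2(t)-x_1(t)\big)\,x_i(t),\qquad\kappa=\inf k,\qquad\kappa'=\frac{\sup k}{\varepsilon}.$$
Then
$$\sum_t(2p_t-1)=Z_2-Z_1,\qquad\kappa G_i\le\mathbb EZ_i\le\kappa'G_i. \tag{6}$$

**Lemma 4.** *For Bayesian users and every $\delta>0$,*
$$Q_i\le\delta G_i+X_i(\delta),\qquad|G_i-\bar R_i|\le\tfrac12\kappa'\delta\,(G_1+G_2)+X_i(\delta).$$
*In the no-signal model, $X_i(\delta)$ may be replaced by $\#\{j\le T:b_i(j)>\delta\}$.*

*Proof.* Conditional Jensen gives $Q_i\le\mathbb E\sum_{j\le N_i}y_{i,j}^2$. The first claim follows from $y^2\le\delta y+\mathbf 1\{y>\delta\}$.

Let $B_1=\#\{t:U_t\le1/2\}$ and $B_2=T-B_1$. These are binomial and independent of $\mu$ and the runs, so $\bar R_i=\mathbb E\sum_{j\le B_i}y_{i,j}$. Summing over the indices between $N_i$ and $B_i$ gives
$$|G_i-\bar R_i|\le\delta\,\mathbb E|N_i-B_i|+X_i(\delta).$$
Moreover,
$$\mathbb E|N_i-B_i|\le\sum_t\mathbb E|p_t-\tfrac12|\le\tfrac12\mathbb E(Z_1+Z_2).$$
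The second claim now follows from (6).

Without signals, the $p_t$ are deterministic, so users' choices are independent of the runs. The formulas for $x_i(t)$, $G_i$ and $\bar R_i$ then remain valid with $b_i(j)$ in place of $y_{i,j}$, and the same proof applies. ∎

## 3. Proof of Theorem 1

For $x_1,x_2\in[0,1]$, write $p=f(x_2-x_1)$ and $k=k(x_2-x_1)$. Then
$$2p-1=\frac k{1-p}\,(1-p)x_2-\frac kp\,px_1 . \tag{7}$$
Both $k/(1-p)$ and $k/p$ tend to $\lambda$ as $(x_1,x_2)\to(0,0)$. We claim that for every $\eta>0$ there is $C_\eta$ with
$$\big|2p-1-\lambda\big((1-p)x_2-px_1\big)\big|\le\eta\big(px_1+(1-p)x_2\big)+C_\eta\big(px_1^2+(1-p)x_2^2\big).$$
On a small square $[0,s]^2$, the first term suffices by (7). Outside that square, the left side is at most $1+\lambda$ and the last bracket is at least $\varepsilon s^2$. This proves the claim.

Sum over rounds and take expectations. With $G=G_1+G_2$,
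$$|L-\lambda(G_2-G_1)|\le\eta G+C_\eta(Q_1+Q_2).$$
Write $X=X_1(\delta)+X_2(\delta)$. Lemma 4 gives
$$|L-\lambda(\bar R_2-\bar R_1)|\le(\eta+C_\eta\delta+\lambda\kappa'\delta)G+(C_\eta+\lambda)X .$$
Choose $\delta$ so that $\kappa'\delta\le1/2$ and $C_\eta\delta+\lambda\kappa'\delta\le\eta$. Lemma 4 then also gives $G\le2(\bar R_1+\bar R_2+X)$. This proves the inequality with $4\eta$ in place of $\eta$, for either version of $X$.

If $b_i\to0$, then $\#\{j:b_i(j)>\delta\}$ is finite for every $\delta>0$. This gives (3). ∎

## 4. Proof of Theorem 2

### 4.1 A pathwise decomposition

**Proposition 5.** *In both user models there are constants $0<\kappa\le\kappa'$ and $H\ge0$ such that, for any two algorithms,*
$$D=Z_2-Z_1+J+\Xi .$$
*Here $Z_i\ge0$ and $\kappa G_i\le\mathbb EZ_i\le\kappa'G_i$. The term $J$ is a sum of $T$ martingale differences bounded in absolute value by $2+4H$, and $|\Xi|\le2H$.*

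For Bayesian users this follows from (6), with $H=0$.

For reputation users, we compare the market with a benchmark in which both firms always play the best arm. The comparison uses the standard Poisson-equation method for Markov chains. The main point is that a reward of 1 instead of 0 is worth a positive number of future users, uniformly over states.

*Proof for reputation users.* Condition on $\mu$ and put $q=\mu^*$. A state is a pair of windows $(u,v)\in\{0,1\}^M\times\{0,1\}^M$, each listed oldest bit first. Write $ur$ for the window obtained from $u$ by dropping its oldest bit and appending $r$. Let $p(u,v)$ be the probability that firm 1 is chosen.

In the benchmark chain every reward is Bernoulli$(q)$. With $r\sim\text{Bernoulli}(q)$, define the commuting operators
$$P_1F(u,v)=\mathbb EF(ur,v),\qquad P_2F(u,v)=\mathbb EF(u,vr).$$
Choose a bit $z$ and a constant $\sigma$ as follows.

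- Under (R1), take $z=0$ and $\sigma=\zeta/2$.
- Otherwise take $\sigma=\varepsilon/2$, with $z=0$ if $q\le1/2$ and $z=1$ if $q>1/2$.

Thus $(1-q)/2\ge\sigma$ when $z=0$, and $\varepsilon q\ge\sigma$ when $z=1$. Let $o=(z^M,z^M)$.

**Step 1: the value of a state.** From any state, the benchmark reaches $o$ within $2M$ rounds with probability at least $\sigma^{2M}$. For $z=1$, give each firm $M$ ones. For $z=0$, repeatedly give a zero to a firm of highest score. Such a firm is chosen with probability at least $1/2$, and its window is nonzero unless the state is $o$. Hence the hitting time $\tau$ of $o$ satisfies
$$\mathbb E\tau\le H:=2M\sigma^{-2M}.$$

Let $V_t(u,v)$ be the expected lead of firm 1 after $t$ benchmark rounds. By symmetry, $V_t(o)=0$ for all $t$. So $V_t$ equals the expected lead at time $\min(t,\tau)$. By dominated convergence, $V_t$ converges to a function $h$ with $|h|\le H$ and $h(u,v)=-h(v,u)$. Passing to the limit in the one-step recursion gives
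$$h=p\,(1+P_1h)+(1-p)(-1+P_2h). \tag{8}$$
Define $W=2+P_1h-P_2h$.

**Step 2: $h$ is coordinatewise nondecreasing in $u$, and $W\ge0$.** Fix both firms' future reward sequences. The benchmark is then a walk on pairs of user counts, driven by the variables $U_t$.

Consider two such walks with the same reward sequences, the same $U_t$ and the same total count. Their initial windows agree, except that firm 1's window may be coordinatewise larger in the first walk. If firm 1's count starts at least as large in the first walk, it stays so. Indeed, the difference of the counts changes by at most one per round. When that difference is zero, the first walk has at least as large a value of $p$.

Starting both walks at $(0,0)$ shows that $V_t$, and hence $h$, is nondecreasing in $u$. Starting them at $(1,0)$ and $(0,1)$ with equal initial windows gives $1+P_1V_t\ge-1+P_2V_t$. Hence $W\ge0$.

**Step 3: $W$ is bounded below at $s^*=(0z^{M-1},z^M)$.** If $z=0$, then $s^*=o$. Step 2 and antisymmetry give $P_1h(o)\ge0\ge P_2h(o)$, so $W(s^*)\ge2$.

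If $z=1$, then (R2) holds. Equation (8) gives
$$pW=1+h-P_2h,\qquad(1-p)W=1+P_1h-h .$$
Since $P_1$ and $P_2$ commute, it follows that
$$W=P_1(pW)+P_2((1-p)W).$$
As $W\ge0$, we get $W\ge\varepsilon P_1W$ and $W\ge\varepsilon P_2W$. Therefore $W\ge\varepsilon^{2M}P_1^MP_2^MW$. The operator $P_1^MP_2^M$ integrates against the product Bernoulli$(q)$ measure, which both $P_1$ and $P_2$ preserve. So $P_1^MP_2^MW=2$, and $W(s^*)\ge2\varepsilon^{2M}$.

**Step 4: every reward has positive value.** For $u'\ge u$, put $e(u',u,v)=h(u',v)-h(u,v)\ge0$. Write $p'=p(u',v)$ and $p=p(u,v)$, so that $p'\ge p$. Subtracting two instances of (8) gives
$$e(u',u,v)=(p'-p)W(u,v)+p'\,\mathbb Ee(u'r,ur,v)+(1-p')\,\mathbb Ee(u',u,vr). \tag{9}$$
All terms are nonnegative. We bound
$$g(u,v):=h(u1,v)-h(u0,v)=e(u1,u0,v)$$
from below by following one path through this recursion. The path appends $z$ exactly $M-1$ times to the pair of first windows. It appends $z$ to $v$ until $v=z^M$.

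These moves can be ordered so that each has weight at least $\sigma$ in (9). For $z=1$, any order works. For $z=0$, it suffices that some unfinished side is always chosen with probability at least $1/2$:

- If both sides are unfinished, use the larger of $p'$ and $1-p'$.
- If only the first side is unfinished, then $v=0^M$, so $p'\ge1/2$.
- If only the second side is unfinished, then $u'=10^{M-1}$ and $v\ne0^M$, so $p'\le1/2$.

The path has fewer than $2M$ moves and ends at $(1z^{M-1},0z^{M-1},z^M)$. At that triple, $p'-p=f(1/M)-1/2$. Hence
$$\sigma^{2M}\big(f(1/M)-\tfrac12\big)W(s^*)\le g(u,v)\le2H .$$
By Step 3, $g$ lies between positive constants $\kappa$ and $\kappa'$ that do not depend on $\mu$.

**Step 5: the actual market.** Suppose the state before round $t$ is $(u,v)$. If firm $i$ is chosen, its reward has conditional mean $q-y_i(t)$. By (8) and antisymmetry, the conditional expected increment of the lead plus $h(\text{state})$ is
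$$-p_1(t)\,g(u,v)\,y_1(t)+p_2(t)\,g(v,u)\,y_2(t).$$
Let $Z_1$ be the sum over rounds of $p_1(t)g(u,v)y_1(t)$, and let $Z_2$ be the sum of $p_2(t)g(v,u)y_2(t)$. Step 4 gives the required bounds on $\mathbb EZ_i$. Let $J$ be the sum of the centered increments, and let $\Xi$ be the initial value of $h$ minus its final value. ∎

### 4.2 A firm with little regret is rarely starved

**Lemma 6.** *Fix $\gamma\in(0,1/2)$. In both user models,*
$$T\Pr[N_i<n_\gamma]\le C_\gamma(G_i+1),\qquad R_i(n_\gamma)\le C_\gamma(G_i+1).$$
*For Bayesian users, also $T\Pr[N_i<n_\gamma]\le C_\gamma(Q_i+1)$.*

*Proof.* Take $i=2$. If $N_2<n_\gamma$, then $D>2\gamma T$. Since $Z_1\ge0$, either $Z_2>\gamma T$ or $J>\gamma T-2H$.

By Azuma's inequality, $T\Pr[J>\gamma T-2H]$ is bounded uniformly in $T$. By Markov's inequality, $T\Pr[Z_2>\gamma T]\le\kappa'G_2/\gamma$. This proves the first claim, and (4) gives the second.

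For Bayesian users, Cauchy–Schwarz gives $\mathbb EZ_2^2\le T(\sup k)^2Q_2/\varepsilon$. Applying Markov's inequality to $Z_2^2$ gives the last claim. ∎

*Proof of Theorem 2.* Proposition 5 gives $L\ge\kappa G_2-\kappa'G_1-2H$. Now apply Lemma 6 to $G_2$ and (4) to $G_1$.

Consider a $\xi$-equilibrium with expected lead $\ell$. Either firm may deviate to an algorithm with $R(T)\le R^*(T)+1$. Therefore
$$\ell+\xi\ge c\,\mathbb ER_2(n_\gamma)-C(R^*(T)+2),$$
$$-\ell+\xi\ge c\,\mathbb ER_1(n_\gamma)-C(R^*(T)+2).$$
Add these and use $R^*(T)\le(T/n_\gamma)R^*(n_\gamma)$. The case $n_\gamma=0$ is trivial. ∎

## 5. Diluting exploration at negligible cost

Theorem 1 prices regret at the rate $\lambda$ only on steps with small expected gap. We now show that any algorithm can be modified so that almost all its regret comes from such steps. Hiding exploration among exploitation steps is an idea from incentivized exploration [5], and mixing with greedy steps appears in [1]. Here the cost must be a factor $1+\delta$ in regret plus an additive term independent of the horizon.

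**Lemma 7.** *For every $\delta\in(0,1)$ there are a constant $C_\delta$, depending only on $\delta$ and $K$, and a randomized procedure with the following properties. The procedure receives requested arms $a_1,a_2,\dots$ one at a time and plays them in order, inserting extra pulls. Fix $\mu$, the requests and $n$, and put $Y_n=\sum_{j\le n}\Delta_{a_j}$. Over the procedure's first $n$ steps:*

*(i) The expected total gap is at most $(1+\delta)Y_n+C_\delta$.*

*(ii) The expected number of steps whose expected gap, given the past, exceeds $\delta$ is at most $\delta Y_n+C_\delta$.*

*Proof.* Put $\theta=\delta^3/(32K)$ and $w=\lceil1/\theta\rceil$. Choose $m_0$ with
$$\sum_{s\ge0}2Ke^{-2\theta^2(m_0+s)}\le\theta .$$

The procedure runs in stages $s=0,1,\dots$. Stage 0 begins with $m_0$ *sampling pulls* of each arm. Each later stage begins with one more sampling pull of each arm. Let $\hat\mu$ be the empirical means of the sampling pulls so far, and let $\hat a$ maximize $\hat\mu$.

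Call a request $a$ *suspect* if $\hat\mu_{\hat a}-\hat\mu_a>\delta/2$.

- A request that is not suspect is played immediately.
- For a suspect request, flip a fresh coin at each step. With probability $\delta/2$, play the request and move on. Otherwise play $\hat a$ as a *filler* and discard the reward.

A stage ends after $w$ suspect requests have been played.

Draw all rewards for sampling pulls in advance. Call stage $s$ *accurate* if, for every arm, the mean of its first $m_0+s$ samples is within $\theta$ of its true mean. By Hoeffding's inequality, the expected number of inaccurate stages is at most $\theta$. In an accurate stage:

- fillers have gap at most $2\theta$;
- suspect requests have gap at least $\delta/2-2\theta\ge\delta/4$;
- every step other than a sampling pull has conditional expected gap at most $\delta/2+2\theta\le\delta$.

The first $n$ steps involve only the requests $a_1,\dots,a_n$. Among these, let $S$ and $S'$ count the suspect requests in accurate and inaccurate stages, respectively. Then
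$$S\le4Y_n/\delta,\qquad\mathbb ES'\le w\theta\le2 .$$
The classification of requests does not depend on the coins, and each suspect request takes $2/\delta$ steps in expectation. This gives four bounds.

1. The expected number of sampling pulls is at most $Km_0+K\theta(4Y_n/\delta+2)$.
2. Fillers in accurate stages have expected total gap at most $16\theta Y_n/\delta^2$.
3. Suspect requests in inaccurate stages take at most $4/\delta$ steps in expectation.
4. The expected number of nonsuspect requests with gap above $\delta$ is at most $\theta Y_n/\delta$. Indeed, there are at most $Y_n/\delta$ of them, and there are none unless some stage is inaccurate.

The requests themselves contribute total gap at most $Y_n$. So bounds 1–3 give (i), and bounds 1, 3 and 4 give (ii), by the choice of $\theta$. ∎

Given an algorithm $A$, let $A^\delta$ run this procedure on the recommendations of $A$. It returns to $A$ only the rewards of $A$'s own requests. Each request is generated as soon as the previous one has been played, and the first is generated before play begins.

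Given $\mu$, the requests have the law of an isolated run of $A$. They are independent of the procedure's samples and coins. Averaging Lemma 7 therefore gives
$$R_{A^\delta}(n)\le(1+\delta)R_A(n)+C_\delta,\qquad X_{A^\delta}(\delta)\le\delta R_A(T)+C_\delta . \tag{10}$$

Dilution also yields a lower bound. Informed users can abandon a firm exactly when it performs badly, so $G_i$ might seem able to fall well below $\rho$. The next lemma rules this out.

**Lemma 8.** *Fix a prior with $R^*(n)\to\infty$. Then $G_i\ge(1-o(1))\rho$, uniformly over both algorithms and the signals.*

*Proof.* Fix $\gamma$ and $\delta$, and put $n=n_\gamma$. Run the market. Then, with the same $\mu$ and fresh randomness, run the procedure of Lemma 7 on the requests $a_{i,1},\dots,a_{i,n}$. Marginally this is a bandit algorithm run in isolation, so its Bayesian regret over $n$ steps is at least $R^*(n)$.

Now condition on $\mu$, both runs and the market.

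- If $N_i\ge n$, then (i) bounds the procedure's expected total gap by $\sum_{j\le N_i}\Delta_{a_{i,j}}+\delta Y_n+C_\delta$.
- If $N_i<n$, then (ii) bounds it by $\delta n+\delta Y_n+C_\delta$.

Taking expectations and applying Lemma 6,
$$R^*(n)\le G_i+\delta n\Pr[N_i<n]+\delta R_i(n)+C_\delta\le G_i+2\delta C_\gamma(G_i+1)+C_\delta .$$
By (5), $R^*(n)\ge(1-2\gamma-o(1))\rho$. Since $\rho\to\infty$,
$$\liminf_{T\to\infty}\ \inf\frac{G_i}\rho\ \ge\ \frac{1-2\gamma}{1+2\delta C_\gamma},$$
where the infimum is over algorithms and signals. Let $\delta\to0$, and then $\gamma\to0$. ∎

## 6. Proof of Theorem 3

### 6.1 A one-sided inequality

**Lemma 9.** *Suppose demand is log-concave. For every $\eta\in(0,\lambda/4]$ there is $C_\eta$ such that*
$$L\ge(\lambda-\eta)G_2+\tfrac18\lambda^2Q_2-(\lambda+\eta)G_1-C_\eta Q_1 .$$

*Proof.* It suffices to show, for $x_1,x_2\in[0,1]$ and $p=f(x_2-x_1)$, that
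$$2p-1\ge(1-p)\big((\lambda-\eta)x_2+\tfrac18\lambda^2x_2^2\big)-p\big((\lambda+\eta)x_1+C_\eta x_1^2\big). \tag{11}$$
By (7), this holds on some square $[0,s]^2$, for any $C_\eta\ge0$.

The function $\log(1-f)$ is concave on $[0,1]$ and has derivative $-\lambda/2$ at $0$. So $1-f(d)\le\frac12e^{-\lambda d/2}$ for $d\in[0,1]$, and
$$\frac{2f(d)-1}{1-f(d)}=\frac1{1-f(d)}-2\ge\lambda d+\tfrac14\lambda^2d^2 .$$
Suppose $x_2>s$ and $x_1\le\eta s/\lambda$. Then $d=x_2-x_1\ge(1-\eta/\lambda)x_2\ge\frac34x_2$, and the last display gives (11).

At all remaining points, $x_1>\eta s/\lambda$. Since $p\ge\varepsilon$, a large enough $C_\eta$ gives (11) there. ∎

### 6.2 The algorithm

Let $m=\lceil T/2\rceil$. Take an algorithm $A$ with $R_A(m)\le\rho+1$ and extend it as in (5). Since $\mathbb E(\mathrm{Bin}(T,\frac12)-m)^+\le\sqrt T/2$,
$$R_A(T)\le2(\rho+1),\qquad\bar R_A\le(1+T^{-1/2})(\rho+1).$$
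Let $\delta_T\to0$ so slowly that the constant of Lemma 7 satisfies $C_{\delta_T}=o(\rho)$. Define $A_T^\circ=A^{\delta_T}$.

### 6.3 Part (a)

The hypotheses are unchanged when the firms are exchanged. So let firm 1 use $A_T^\circ$ and firm 2 use $B$. All error terms below are uniform in $B$ and the signals.

By (10),
$$\bar R_1\le(1+o(1))\rho,\qquad G_1\le R_1(T)=O(\rho),\qquad X_1(\delta_T)=o(\rho).$$
Lemma 4 with $\delta=\delta_T$ then gives
$$Q_1=o(\rho),\qquad G_1\le\rho+o(\rho+G_2).$$
Substitute these bounds into Lemma 9. Since $\eta$ is arbitrarily small,
$$L\ge\lambda(G_2-\rho)+\tfrac18\lambda^2Q_2-o(\rho+G_2).$$

Put $E=(G_2-\rho)^+$. Lemma 8 gives $G_2-\rho\ge E-o(\rho)$. Also $\rho+G_2\le2\rho+E$. Hence, for large $T$,
$$L\ge\tfrac12\lambda E+\tfrac18\lambda^2Q_2-o(\rho).$$
On the other hand, (4) and the last claim of Lemma 6 give
$$\big(R_B(n_\gamma)-\rho\big)^+\le E+C_\gamma(Q_2+1).$$
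Since $\rho\to\infty$, the last two displays prove the bound in (a).

In particular, no algorithm leads $A_T^\circ$ by more than $o(\rho)$, whichever firm uses it. So $(A_T^\circ,A_T^\circ)$ is an $o(\rho)$-equilibrium.

### 6.4 Part (b)

Consider a $\xi$-equilibrium with $\xi=o(\rho)$ and expected lead $\ell$. Either firm may deviate to $A_T^\circ$, so part (a) gives
$$\ell+\xi\ge c\,\mathbb E\big(R_2(n_\gamma)-\rho\big)^+-o(\rho),$$
$$-\ell+\xi\ge c\,\mathbb E\big(R_1(n_\gamma)-\rho\big)^+-o(\rho).$$
Adding these shows that both expectations are $o(\rho)$. Hence $\mathbb ER_i(n_\gamma)\le(1+o(1))\rho$. The first inequality in (b) is the definition of $R^*$, and the last follows from (5). ∎

## 7. Sharpness and scope

**With signals, the term $X$ in Theorem 1 cannot be dropped.** For logit response $f(d)=1/(1+e^{-\lambda d})$, one has the identity
$$2p-1=(1-p)(e^{\lambda x_2}-1)-p(e^{\lambda x_1}-1).$$
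Take two arms with known means $1$ and $0$, and let users see the entire past. Firm 1 plays the bad arm on its first $m$ steps. Firm 2 plays it independently with probability $\theta$ on each of its first $m'$ steps. Both play the good arm otherwise. Their regrets are $m$ and $m'\theta$, but as $T\to\infty$,
$$L\to m'(e^{\lambda\theta}-1)-m(e^\lambda-1).$$
For small $\theta$, firm 2 therefore wins with nearly $(e^\lambda-1)/\lambda$ times the regret of firm 1. This also shows that one cannot take $c=C$ as the regret coefficients in Theorem 2.

**For HardMax reputation, a time scale exponential in $M$ is unavoidable.** Suppose the initial windows are $0^M$ and $1^M$, and all means are at least $1/4$. Firm 1 receives no user until firm 2 obtains $M$ consecutive zeros. Within $T$ rounds this has probability at most $T(3/4)^M$. Theorem 2 is therefore consistent with the death spirals simulated in [2] at $M=100$ and $T=2000$. It shows that they do not determine expected market share as $T\to\infty$.

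**Scope.** Our results concern total market share, which is the payoff in the game. Unlike the theorem of [1], they do not assert an advantage in every late round, since hypotheses on cumulative regret allow the instantaneous regrets to cross. The equilibrium bounds control the first $(\frac12-\gamma)T$ steps of each algorithm, for arbitrarily small $\gamma$. For reputation users, and for demand that is not log-concave, optimality is proved only up to a constant factor.
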